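\documentclass[]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amsthm, fullpage}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Gset}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{defn}{Definition}[section]

\numberwithin{equation}{section}

\title{Pseudospectral construction of $\tau$-stable Runge--Kutta methods\\ for delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Runge--Kutta method is $\tau$-stable if it preserves asymptotic stability of the DDE (delay differential equation) $y'(t)=ay(t)+by(t-1)$ for all complex $a,b$ and all step sizes $1/m$. Implicit Euler has this property. It has been an open problem whether the Radau IIA methods, or any method of order greater than one, have it too. By comparing the exact and the discrete characteristic equation, we show that $\tau$-stability holds if and only if an explicit error curve of the method stays on one side of a cycloid. It follows that no Radau IIA method with two or more stages is $\tau$-stable. Next we evaluate a pseudospectral approximation of the exponential in the middle of its interval, and obtain $\tau$-stable methods of every odd order. One of them has order three and three stages, the fewest possible for any order above one.
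\end{abstract}

\section{Introduction}

An A-stable method for ODE (ordinary differential equations) reproduces the decay of solutions of $y'=ay$, whatever the step size. The corresponding test problem for DDE is
\begin{equation}\label{eq:test}
y'(t)=ay(t)+by(t-1),\qquad a,b\in\mathbb{C}.
\end{equation}
Complex coefficients appear as soon as one diagonalises a system. A method is called \emph{$\tau$-stable} if asymptotic stability of \eqref{eq:test} implies that of its discretisation with step size $1/m$, for every positive integer $m$. We refer to \cite{guglielmi} for this notion and to \cite{bz} for a survey.

Weaker requirements are well understood. On the cone $\re a+|b|<0$, considered by Barwell \cite{barwell}, A-stability suffices \cite{zennaro}. For real $a$ and $b$, stability is preserved by the Gauss methods \cite{gh1} and by the Radau IIA methods \cite{gh1,huang}. At the other extreme, no Runge--Kutta method preserves stability for all linear systems of DDE \cite{maset2}.

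For \eqref{eq:test} itself, the closest earlier work is \cite{maset1,gh2}. Maset \cite{maset1} gave a characterisation of $\tau$-stability and proved that implicit Euler is $\tau$-stable. Guglielmi and Hairer \cite{gh2} excluded symmetric methods and methods of even order, and obtained positive results for Radau IIA when $\im a$ is sufficiently small. This left open whether the Radau IIA methods are $\tau$-stable, and indeed whether any method of order greater than one is. We know of no later answer to either question. Here we answer both.

Our starting point is the analysis of pseudospectral approximation by de Wolff, Scarabel, Verduyn Lunel and Diekmann \cite{source}. It rests on two observations. First, discretisation leaves the form of the characteristic equation intact and only replaces the exponential by a rational function, so critical roots of the two problems can be compared directly. Second, collocation approximates the exponential on a whole interval, so any linear functional can be applied to the result. We carry the first observation over from a simple imaginary root to a double one, which turns out to decide $\tau$-stability. We use the second to build new stability functions, by reading off the collocation polynomial at an interior point.

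The outcome is a geometric criterion (Theorem \ref{thm:criterion}), an order barrier that excludes the Radau IIA methods with two or more stages (Theorem \ref{thm:barrier}), $\tau$-stable methods of every odd order (Theorem \ref{thm:existence}), and an example with the least possible number of stages (Theorem \ref{thm:three}).

\section{A motivating example: the two-stage Radau IIA method}\label{sec:example}

The characteristic function of \eqref{eq:test} is
\[
\Delta(\lambda)=\lambda-a-be^{-\lambda}.
\]
For $(a,b)=(1,-1)$ it has a double root at zero. It has no other root with $\re\lambda\ge0$, since for such $\lambda\neq0$
\begin{equation}\label{eq:dominant}
|1-e^{-\lambda}|=|\lambda|\,\Bigl|\int_0^1e^{-\lambda t}\,dt\Bigr|<|\lambda| .
\end{equation}
For $\mu\in\mathbb{C}$, the substitution
\begin{equation}\label{eq:shift}
(a,b)\mapsto(a+\mu,\;be^{\mu})
\end{equation}
adds $\mu$ to every root. So \eqref{eq:test} is asymptotically stable when
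\begin{equation}\label{eq:double}
(a,b)=(1+\mu,\,-e^{\mu}),\qquad \re\mu<0 .
\end{equation}

Take $\mu=-0.01+i\pi/2$. All solutions then decay at least as fast as $te^{-0.01t}$. The two-stage Radau IIA method has stability function $R(z)=(6+2z)/(6-4z+z^2)$. With step size one, it produces solutions proportional to $\zeta^k$ whenever $\zeta=R(z)$ and $z=a+b/\zeta$. Elimination of $\zeta$ yields
\[
(2-b)z^2+(6-2a+4b)z-6(a+b)=0 .
\]
One root is $z\approx0.0455+1.3099\,i$, with $|\zeta|\approx1.0104$. So the numerical solution grows exponentially.

The reason is that a double root responds to the square root of a perturbation. To leading order, an amplitude error of the right sign splits the root parallel to the imaginary axis, which does no harm. A phase error tilts the direction of splitting. We shall see that a method is safe only if its phase error is bounded by a multiple of the power $3/2$ of its amplitude error. None of the proofs depends on the numerical values above.

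\section{Runge--Kutta methods for DDE: a quick refresher}\label{sec:refresher}

Consider an $s$-stage Runge--Kutta method of order at least one, with real matrix $A$ and real weight vector $w$. Write $\mathbf{1}=(1,\dots,1)^T$ and
\[
Q(z)=\det(I-zA),\qquad P(z)=\det(I-zA+z\mathbf{1}w^T),\qquad R(z)=\frac{P(z)}{Q(z)} .
\]
The \emph{stability function} $R$ satisfies $R(z)=1+z+O(z^2)$.

Let $h=1/m$. As in \cite{gh1,gh2,maset1}, the delayed term is taken from the stage vector computed $m$ steps earlier:
\begin{equation}\label{eq:rk}
Y_k=y_k\mathbf{1}+hA(aY_k+bY_{k-m}),\qquad y_{k+1}=y_k+hw^T(aY_k+bY_{k-m}).
\end{equation}
This recursion is well defined if and only if $Q(ha)\neq0$. It has a nonzero solution proportional to $\eta^{-k}$ if and only if $\eta$ is a root of the polynomial
\begin{equation}\label{eq:chi}
\chi(\eta)=Q(z)-\eta P(z),\qquad z=\frac{a+b\eta^m}{m}.
\end{equation}
Note that $\chi(0)=Q(ha)$. Hence \eqref{eq:rk} is well defined and all its solutions tend to zero exactly when $\chi$ has no root in the closed unit disc.

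\begin{defn}
Let $\Sset$ be the set of $(a,b)\in\mathbb{C}^2$ for which $\Delta$ has no root with $\re\lambda\ge0$. Let $\Sset_m$ be the set for which $\chi$ has no root with $|\eta|\le1$. The method is \emph{$\tau$-stable} if $\Sset\subseteq\Sset_m$ for all $m\ge1$.
\end{defn}

We address the following questions.

\begin{question}\label{q1}
Are the Radau IIA methods with $s\ge2$ stages $\tau$-stable?
\end{question}

\begin{question}\label{q2}
Do $\tau$-stable methods of order greater than one exist, and if so, how high can the order be?
\end{question}

We shall use three classical facts, see \cite[Sections IV.3--IV.5]{hw}.
\begin{enumerate}
\item[(F1)] For $k\ge1$, the pairs of polynomials of degree at most $k$ with $P(z)-e^zQ(z)=O(z^{2k+1})$ are the multiples of the diagonal Pad\'e pair $(P_k,Q_k)$. Here $Q_k(z)=P_k(-z)=1-z/2+O(z^2)$, and
\[
P_k(z)-e^zQ_k(z)=\epsilon_kz^{2k+1}+O(z^{2k+2}),\qquad \epsilon_k=\frac{(-1)^{k+1}(k!)^2}{(2k)!\,(2k+1)!}.
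\]
\item[(F2)] The $k$-stage Gauss method has $\det(I-zA)=Q_k(z)$, and all zeros of $Q_k$ have positive real part.
\item[(F3)] A method with abscissae $c_i$ has order at least $p$ if $\sum_jw_jf(c_j)=\int_0^1f$ for all polynomials $f$ of degree less than $p$, and $\sum_jA_{ij}f(c_j)=\int_0^{c_i}f$ for all $i$ and all polynomials $f$ of degree less than $p-1$.
\end{enumerate}

\section{Comparison of the characteristic equations}\label{sec:cycloid}

For the pairs \eqref{eq:double}, the sum $a+b$ equals
\[
\kappa(\mu):=1+\mu-e^{\mu}.
\]
The image of the imaginary axis, $\kappa(i\gamma)=(1-\cos\gamma)+i(\gamma-\sin\gamma)$, is a cycloid. Define the continuous function $\Psi:\mathbb{R}\to[0,2]$ and the region to the right of the cycloid by
\[
\Psi(\gamma-\sin\gamma)=1-\cos\gamma,\qquad \Gset=\{x+i\delta:\ x\ge\Psi(\delta)\}.
\]
The function $\Psi$ is even and $2\pi$-periodic. On $[0,\pi]$ it is increasing and concave, since its slope is $\cot(\gamma/2)$. As $\Psi(0)=0$, it follows that
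\begin{equation}\label{eq:subadd}
\Psi(m\delta)\le m\Psi(\delta),\qquad m=1,2,\dots
\end{equation}
Along the arc $0<\gamma<\pi$ of the cycloid we have
\begin{equation}\label{eq:slope}
\frac{d\delta}{dx}=\sqrt{\frac{x}{2-x}} .
\end{equation}
This is at least $\sqrt{x/2}$, with asymptotic equality as $x\to0$. Integration, together with $\Psi\le2$, gives
\begin{equation}\label{eq:cusp}
\Psi(\delta)\le\bigl(\tfrac92\delta^2\bigr)^{1/3}\quad\mbox{for all }\delta,\qquad \Psi(\delta)\sim\bigl(\tfrac92\delta^2\bigr)^{1/3}\quad\mbox{as }\delta\to0 .
\end{equation}

The inequality in the next lemma says that implicit Euler is stable for $m=1$, so it is contained in \cite{maset1}. We give a short proof of Hermite--Biehler type.

\begin{lemma}\label{lem:hb}
The set $\Sset$ is connected, and $|1+b|<|1-a|$ for all $(a,b)\in\Sset$.
\end{lemma}

\begin{proof}
The convex cone $\re a+|b|<0$ is contained in $\Sset$. If $(a,b)\in\Sset$, then by \eqref{eq:shift} the path $(a-\rho,be^{-\rho})$, $\rho\ge0$, stays in $\Sset$, and it enters this cone. So $\Sset$ is connected.

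For $(a,b)\in\Sset$, the function
\[
\Theta(\lambda)=\frac{e^{-\lambda}\,\overline{\Delta(-\overline\lambda)}}{\Delta(\lambda)}=-\frac{(\lambda+\overline a)e^{-\lambda}+\overline b}{\lambda-a-be^{-\lambda}}
\]
is analytic and bounded on the closed right half-plane. It has modulus one on the imaginary axis and tends to zero as $\lambda\to+\infty$. By the Phragm\'en--Lindel\"of principle, $|\Theta|<1$ in the open half-plane. Hopf's boundary point lemma, applied to $\log|\Theta|$ at zero, yields
\[
0>\re\frac{\Theta'(0)}{\Theta(0)}=-1-2\re\frac{\Delta'(0)}{\Delta(0)} .
\]
This is equivalent to $|\Delta'(0)|<|\Delta(0)+\Delta'(0)|$. It remains to note that $\Delta'(0)=1+b$ and $\Delta(0)=-a-b$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have
\[
\{a+b:\ (a,b)\in\Sset\}=\{\kappa(\mu):\ \re\mu<0\}=\mathbb{C}\setminus\Gset .
\]
\end{lemma}

\begin{proof}
Call the first set $\Sigma$ and the second $\Sigma'$. By \eqref{eq:double}, $\Sigma'\subseteq\Sigma$.

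Suppose that $(a,b)\in\Sset$ and $a+b=\kappa(i\gamma)$ with $\gamma$ real. Then $(a',b')=(a-i\gamma,be^{-i\gamma})$ belongs to $\Sset$ and satisfies $1-a'=e^{i\gamma}(1+b')$. This contradicts Lemma \ref{lem:hb}. So $\Sigma$ avoids the cycloid. Since $\Sigma$ is connected and contains $-1$, we find $\Sigma\subseteq\mathbb{C}\setminus\Gset$.

Finally, $\Sigma'$ is open because $\kappa$ is an open map. Suppose that $\re\mu_j<0$ and $\kappa(\mu_j)\to\xi\notin\Gset$. Since $|\kappa(\mu_j)-\mu_j|\le2$, a subsequence of $(\mu_j)$ converges to some $\mu$ with $\kappa(\mu)=\xi$. As $\xi$ is not on the cycloid, $\re\mu<0$. So $\Sigma'$ is a nonempty, open and relatively closed subset of the connected set $\mathbb{C}\setminus\Gset$, and therefore equals it.
\end{proof}

Lemma \ref{lem:sum} describes for which $\xi$ the ODE $y'=\xi y$ can be stabilised by the feedback $b\,(y(t-1)-y(t))$. The resulting bound $\re\xi<2$ is familiar from delayed feedback control, cf.\ \cite{hovel}.

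Now introduce the \emph{boundary locus} of the method,
\[
\Gamma=\{(z,\theta)\in\mathbb{C}\times\mathbb{R}:\ P(z)=e^{i\theta}Q(z)\}.
\]
For the exact exponential, $z-i\theta$ would be a multiple of $2\pi i$ on this locus. So the real part of $z-i\theta$ measures the amplitude error, and its imaginary part the phase error.

\begin{theorem}[Cycloid criterion]\label{thm:criterion}
For each $m\ge1$,
\[
\Sset\subseteq\Sset_m\quad\Longleftrightarrow\quad m(z-i\theta)\in\Gset\ \mbox{ for all }(z,\theta)\in\Gamma .
\]
The method is $\tau$-stable if and only if
\begin{equation}\label{eq:criterion}
\re z\ge\Psi(\im z-\theta)\qquad\mbox{for all }(z,\theta)\in\Gamma .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:chi}, $\chi(e^{-i\theta})=0$ if and only if there is a $z$ with $(z,\theta)\in\Gamma$ and
\[
(a-im\theta)+be^{-im\theta}=m(z-i\theta).
\]
The map $(a,b)\mapsto(a-im\theta,be^{-im\theta})$ is a bijection of $\Sset$. So, by Lemma \ref{lem:sum}, the condition on $\Gamma$ holds if and only if $\chi$ has no root on the unit circle for any $(a,b)\in\Sset$. In particular, the condition is necessary.

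Suppose that it holds. By the argument principle, the number of roots of $\chi$ in the unit disc is then constant on the connected set $\Sset$. For $b=0$ and small $a<0$ we have $0<R(a/m)<1$, and the only root is $1/R(a/m)$. So this number is zero, and $\Sset\subseteq\Sset_m$.

By \eqref{eq:subadd}, the condition for $m=1$ implies the condition for all $m$. This proves the last statement.
\end{proof}

For implicit Euler, the locus is $z=1-e^{-i\theta}$, so $z-i\theta=\kappa(-i\theta)$ traces the cycloid itself. Thus Maset's theorem is exactly the case of equality in \eqref{eq:criterion}.

\section{Dissipation versus dispersion}\label{sec:local}

The cycloid has a cusp at the origin, which is where accurate methods run into trouble. Near $z=0$, write
\[
\xi(z):=z-\log R(z)=\sum_{j\ge2}\xi_jz^j .
\]
The coefficients $\xi_j$ are real. Let $q$ be the smallest index, and $r$ the smallest \emph{odd} index, for which $\xi_j\neq0$. Both exist, since the rational function $R(z)/R(-z)$ differs from $e^{2z}$. The order of the method is at most $q-1$, and $r-1$ is its order of dispersion in the sense of \cite{phaselag}.

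For small $z=x+i\omega$, the equation $|R(z)|=1$ reads $x=\re\xi(z)$. By the implicit function theorem it defines a curve $x=x(\omega)$, and $x=O(|\omega|^q)$. Along this curve, taking $\theta$ near zero, we have $z-i\theta=\xi(z)=\xi(i\omega)+O(|x||\omega|^{q-1})$. With $\delta=\omega-\theta$ we obtain
\begin{equation}\label{eq:local}
x=\re\xi(i\omega)+O(|\omega|^{2q-1}),\qquad \delta=\pm\xi_r\omega^r+O(|\omega|^{r+2})+O(|\omega|^{2q-1}).
\end{equation}
Note that $2q-1\ge3q/2$.

\begin{prop}\label{prop:necessary}
Suppose that $2r<3q$. Then, for every $m\ge1$, the set $\Sset\setminus\Sset_m$ contains points arbitrarily close to $(1,-1)$.
\end{prop}

\begin{proof}
We have $r<2q-1$. By \eqref{eq:local} and \eqref{eq:cusp}, $\Psi(m\delta)$ is asymptotic to a positive multiple of $|\omega|^{2r/3}$, whereas $mx=O(|\omega|^q)$. So $m(z-i\theta)\notin\Gset$ for small $\omega\neq0$.

By Lemma \ref{lem:sum} we can write $m(z-i\theta)=\kappa(\mu)$ with $\re\mu<0$. The pair $(1+\mu+im\theta,\,-e^{\mu+im\theta})$ belongs to $\Sset$, and for this pair $\chi(e^{-i\theta})=0$. As $\omega\to0$, both $\theta$ and $\kappa(\mu)$ tend to zero. Since $\mu$ stays bounded and, by \eqref{eq:dominant}, zero is the only root of $\kappa$ in the closed left half-plane, also $\mu\to0$.
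\end{proof}

If $q$ is odd, then $r=q$ and the proposition applies. This is the obstruction for methods of even order found in \cite{gh2}. The restriction for even $q$ is what we need here. It has a converse for methods that satisfy a strict form of A-stability.

\begin{hypothesis}\label{hyp}\hfill
\begin{enumerate}
\item $Q$ has no zero with $\re z\le0$;
\item $|R(i\omega)|<1$ for all real $\omega\neq0$, and $|R(\infty)|<1$.
\end{enumerate}
\end{hypothesis}

\begin{prop}\label{prop:sufficient}
Suppose that Hypothesis \ref{hyp} is satisfied and that $2r\ge3q$. Then there exists an $m_0$ such that $\Sset\subseteq\Sset_m$ for all $m\ge m_0$. Moreover, the Runge--Kutta method whose step of size $h$ consists of $m_0$ steps of size $h/m_0$ is $\tau$-stable.
\end{prop}

\begin{proof}
Since $r>q$, the index $q$ is even. As $\re\xi(i\omega)=-\log|R(i\omega)|>0$ for $\omega\neq0$, \eqref{eq:local} gives $x\sim|\xi_q|\omega^q$ and $\delta=O(|\omega|^{3q/2})$. So there are a neighbourhood $U$ of $z=0$ and a constant $K$ such that $x\geq0$ and $\delta^2\le Kx^3$ on the part of the locus in $U$. For $m\ge9K/2$ we deduce from \eqref{eq:cusp} that $\Psi(m\delta)\le mx$. Adding a multiple of $2\pi$ to $\theta$ does not affect this inequality.

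The set $\{z:|P(z)|=|Q(z)|\}$ is compact, since $|R(\infty)|<1$. By the maximum principle it meets the closed left half-plane only at zero. So outside $U$ it satisfies $\re z\ge x_0$ for some $x_0>0$. For $m\ge2/x_0$ we have $m\re z\ge2\ge\Psi$ there. The first claim now follows from Theorem \ref{thm:criterion}.

For the composed method with step size $1/m$, the recursion \eqref{eq:rk} is that of the original method with step size $1/(mm_0)$. This proves the second claim.
\end{proof}

Next we show that methods of nearly maximal order cannot have $2r\ge3q$.

\begin{lemma}\label{lem:pade}
If $s\ge2$ and $q\ge2s$, then $r=2s+1$.
\end{lemma}

\begin{proof}
We have $P-e^zQ=O(z^{2s})$. Since $\epsilon_{s-1}\neq0$, subtracting a real multiple of $z(P_{s-1},Q_{s-1})$ from $(P,Q)$ removes the term of order $2s$. So (F1) and $Q(0)=1$ give
\[
(P,Q)=(P_s,Q_s)+\beta z\,(P_{s-1},Q_{s-1}),\qquad\beta\in\mathbb{R}.
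\]
The function $e^{-z/2}P_k-e^{z/2}Q_k$ is odd, so it equals $\epsilon_kz^{2k+1}+O(z^{2k+3})$. Also $e^{z/2}Q=1+\beta z+O(z^2)$. Hence
\[
e^{-\xi(z)}-1=\frac{e^{-z/2}P-e^{z/2}Q}{e^{z/2}Q}=\beta\epsilon_{s-1}z^{2s}+(\epsilon_s-\beta^2\epsilon_{s-1})z^{2s+1}+O(z^{2s+2}).
\]
The left hand side is $-\xi(z)+O(z^{4s})$. Since $\epsilon_s$ and $\epsilon_{s-1}$ have opposite signs, $\xi_{2s+1}\neq0$.
\end{proof}

This brings us to the answer to Question \ref{q1}.

\begin{theorem}[Order barrier]\label{thm:barrier}
If a method with $s\ge2$ stages has order at least $2s-2$, then $\Sset\not\subseteq\Sset_m$ for every $m\ge1$. In particular, no Radau IIA method with $s\ge2$ is $\tau$-stable, and a $\tau$-stable method of order greater than one has at least three stages.
\end{theorem}

\begin{proof}
We have $q\ge2s-1$. If $q=2s-1$, then $r=q$. Otherwise Lemma \ref{lem:pade} gives $2r=4s+2<6s\le3q$. In both cases Proposition \ref{prop:necessary} applies. The Radau IIA methods have order $2s-1$. Finally, a one-stage method of order two has $q=r=3$.
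\end{proof}

By Proposition \ref{prop:necessary}, the smallness of $\im a$ required in the positive result of \cite{gh2} cannot be uniform as $\re a\to1$.

\section{Pseudospectral methods of arbitrary order}\label{sec:construction}

We now need stability functions whose phase is much more accurate than their modulus. Gauss collocation gives a very accurate phase at the end of its interval, but no damping. The idea is to stop halfway. By symmetry the phase error is then exactly halved, while the modulus becomes less accurate. We shall prove that the error in the modulus always has the sign that gives damping.

Let $n$ be odd and let $L$ be the Legendre polynomial of degree $n$, with $L(1)=1$. Let $c_1,\dots,c_n\in(0,2)$ be the zeros of $L(t-1)$, and let $\ell_1,\dots,\ell_n$ be the corresponding Lagrange polynomials.

\begin{defn}\label{def:method}
The \emph{halved Gauss method} with $n$ stages is given by
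\[
A_{ij}=\int_0^{c_i}\ell_j(t)\,dt,\qquad w_j=\int_0^1\ell_j(t)\,dt .
\]
\end{defn}

In words, one performs a Gauss step of size $2h$ and keeps the middle stage. For $n=1$ this is implicit Euler. By (F3) the order is at least $n$, and by (F2) we have $Q(z)=Q_n(2z)$. Put
\[
G(t,z)=\sum_{j=0}^nL^{(j)}(t)\,z^{-j}.
\]
Then $\partial_tG-zG=-zL(t)$. So the collocation polynomial for $y'=zy$, $y(0)=1$, is $G(t-1,z)/G(-1,z)$, and
\begin{equation}\label{eq:Rn}
R(z)=\frac{G(0,z)}{G(-1,z)} .
\end{equation}
In the notation of \cite[Lemma 5.1]{source}, with Gauss nodes, this is the pseudospectral approximation of $\theta\mapsto e^{\lambda\theta}$ on $[-1,0]$, taken at $\theta=-1/2$ and $\lambda=-2z$.

\begin{lemma}\label{lem:gauss}
The halved Gauss method satisfies Hypothesis \ref{hyp}. It has $R(\infty)=0$, $q=n+1$ and $r=2n+1$.
\end{lemma}

\begin{proof}
The first part of the hypothesis follows from (F2), and $R(\infty)=L(0)/L(-1)=0$.

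Put $\nu=n(n+1)$. Differentiating Legendre's equation $j$ times gives
\begin{equation}\label{eq:legendre}
L^{(j+2)}(0)=-\bigl(\nu-j(j+1)\bigr)L^{(j)}(0),\qquad 2(j+1)L^{(j+1)}(1)=\bigl(\nu-j(j+1)\bigr)L^{(j)}(1).
\end{equation}
Let $\alpha_j=|L^{(2j+1)}(0)|$. This is positive for $0\le j\le(n-1)/2$ and zero for larger $j$. For $\omega>0$ define
\[
v(\omega)=\sum_{j\ge0}\alpha_j\,\omega^{-2j-1},\qquad H(\omega)=e^{-i\omega}G(1,i\omega).
\]
Since $L$ is odd and the numbers $L^{(2j+1)}(0)$ alternate in sign, $G(0,i\omega)=\pm iv$ and $G(-1,i\omega)=-e^{-i\omega}\overline H$. Therefore
\begin{equation}\label{eq:ratio}
e^{-i\omega}R(i\omega)=\pm\,iv(\omega)\big/\,\overline{H(\omega)},
\end{equation}
with a fixed sign. With $V=1-\nu/\omega^2$, the relations \eqref{eq:legendre} amount to
\begin{equation}\label{eq:bessel}
H''+VH=0,\qquad v''+Vv=\alpha_0/\omega .
\end{equation}
The first of these is the Riccati--Bessel equation.

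We begin with the phase. The Wronskian $\im(H'\overline H)$ is constant, and letting $\omega\to\infty$ shows that it equals $-1$. So \eqref{eq:ratio} gives
\[
\frac{d}{d\omega}\im\xi(i\omega)=\frac1{|H(\omega)|^2}\sim\frac{\omega^{2n}}{L^{(n)}(1)^2}\qquad\mbox{as }\omega\to0 .
\]
Hence $r=2n+1$.

For the modulus, introduce the operator $\mathcal{L}f=f'''+4Vf'+2V'f$. If $f$ is real and $f''+Vf=g$, then differentiation shows that $\mathcal{L}(f^2)=6gf'+2g'f$. Applying this to $\re H$, $\im H$ and $v$, we find
\[
\mathcal{L}\bigl(|H|^2-v^2\bigr)=\alpha_0\sum_{j\ge0}(12j+8)\,\alpha_j\,\omega^{-2j-3}.
\]
We can write $|H|^2-v^2=\sum_{j=0}^ne_j\omega^{-2j}$. Here $e_n=0$, because $L^{(n)}$ is constant. Since
\[
\mathcal{L}\,\omega^{-2j}=4(2j+1)\bigl(\nu-j(j+1)\bigr)\omega^{-2j-3}-8j\,\omega^{-2j-1},
\]
comparison of coefficients yields
\[
4(2j+1)\bigl(\nu-j(j+1)\bigr)e_j=8(j+1)e_{j+1}+(12j+8)\alpha_0\alpha_j,\qquad 0\le j<n .
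\]
By downward induction, $e_j=0$ for $j>(n-1)/2$ and $e_j>0$ for $j\le(n-1)/2$. Thus
\[
1-|R(i\omega)|^2=\frac{|H|^2-v^2}{|H|^2}
\]
is positive for all $\omega>0$, and is asymptotic to a positive multiple of $\omega^{n+1}$ as $\omega\to0$. This gives the second part of the hypothesis. It also shows that the first nonzero $\xi_j$ with even index is $\xi_{n+1}$. Since $r>n$, we conclude that $q=n+1$.
\end{proof}

Some abscissae of these methods exceed one, which is inconvenient for DDE. A change of basis removes this feature. The same device is used for singly implicit methods in \cite{bc}.

\begin{lemma}\label{lem:nodes}
Let $n\ge3$ be odd and let $\hat c_1,\dots,\hat c_n\in[0,1]$ be distinct. There is an $n$-stage method of order $n$ with abscissae $\hat c_i$ that has the same polynomials $P$ and $Q$ as the halved Gauss method.
\end{lemma}

\begin{proof}
The matrix $T_{ij}=\ell_j(\hat c_i)$ maps the values at $c_1,\dots,c_n$ of a polynomial of degree less than $n$ to its values at $\hat c_1,\dots,\hat c_n$. It is invertible and $T\mathbf{1}=\mathbf{1}$. So $\hat A=TAT^{-1}$ and $\hat w^T=w^TT^{-1}$ yield the same $P$ and $Q$. If $f$ has degree less than $n$, then $\sum_j\hat w_jf(\hat c_j)=\int_0^1f$. If $f$ has degree less than $n-1$, then its primitive has degree less than $n$, so $\sum_j\hat A_{ij}f(\hat c_j)=\int_0^{\hat c_i}f$. By (F3) the order is at least $n$, and it is exactly $n$ because $q=n+1$.
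\end{proof}

We can now answer Question \ref{q2}.

\begin{theorem}[$\tau$-stable methods of high order]\label{thm:existence}
For every odd $n$ there exists a $\tau$-stable Runge--Kutta method of order $n$ with $R(\infty)=0$ and all abscissae in $[0,1]$.
\end{theorem}

\begin{proof}
For $n=1$ take implicit Euler. For $n\ge3$ take the method of Lemma \ref{lem:nodes}. By Lemma \ref{lem:gauss} it satisfies Hypothesis \ref{hyp} and $2r=4n+2\ge3n+3=3q$. So Proposition \ref{prop:sufficient} provides a $\tau$-stable composition. This composition has order $n$, abscissae in $[0,1]$ and stability function $R(z/m_0)^{m_0}$.
\end{proof}

For $n=3$ no composition is needed.

\begin{theorem}[A method with the least number of stages]\label{thm:three}
The three-stage halved Gauss method, which has order three and stability function
\begin{equation}\label{eq:R3}
R(z)=\frac{30-3z^2}{30-30z+12z^2-2z^3},
\end{equation}
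is $\tau$-stable. The same holds for its variants from Lemma \ref{lem:nodes}.
\end{theorem}

The proof is an elementary verification of \eqref{eq:criterion}, given in Appendix \ref{appendix}. By Theorem \ref{thm:barrier}, fewer stages do not allow an order above one, and three stages do not allow an order above three.

\section{Outlook}

The criterion shows that $\tau$-stability is governed by the one-parameter family \eqref{eq:double} of equations with a double characteristic root. It rewards a small phase error relative to the amplitude error, and so it conflicts with maximising the order.

We have not determined the least number of stages for order $n\ge5$. Theorem \ref{thm:barrier} gives the lower bound $(n+3)/2$. Our construction uses $m_0n$ stages, and we have no estimate of $m_0$ in terms of $n$.

The results concern \eqref{eq:test} on a mesh that is commensurate with the delay. By \cite{maset2} they cannot be extended to arbitrary systems. Scalar equations with several delays seem a more promising direction. The argument of Lemma \ref{lem:hb} does not depend much on the form of the delayed term, but we do not know what takes the place of the cycloid.

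\appendix

\section{The boundary locus of the three-stage method}\label{appendix}

We prove Theorem \ref{thm:three}. Write \eqref{eq:R3} as $R=3N/(2D)$, with $N=10-z^2$ and $D=15-15z+6z^2-z^3$. These polynomials have no common zero.

By Lemma \ref{lem:gauss} and the maximum principle, $z=0$ is the only point of the locus with $\re z\le0$. Points with $\re z\ge2$ satisfy \eqref{eq:criterion} automatically. By symmetry it suffices to consider $z=x+i\omega$ with $0<x<2$ and $\omega\ge0$. We use the variables
\[
t=2x\in(0,4),\qquad u=|z|^2,\qquad\sigma=\frac{60t}{u^2}.
\]

\subsection*{Position of the locus}

The equation $|R|=1$ is equivalent to the vanishing of
\[
C=4|D|^2-9|N|^2=15u^2+4u^3-t(900+180u+24u^2)+t^2(450+60u)-60t^3 .
\]
As a polynomial in $\omega^2$,
\begin{align*}
C={}&4\omega^6+(12x^2-48x+15)\,\omega^4+6x(2x^3-16x^2+45x-60)\,\omega^2\\
&-x(30-15x+2x^2)(60-30x+9x^2-2x^3).
\end{align*}
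The last two coefficients are negative for $0<x<2$. By Descartes' rule there is exactly one root $\omega(x)>0$, and it is simple. So the locus is a smooth graph over $x$, with $C<0$ below it and $C>0$ above it.

Substitution of $t=\sigma u^2/60$ gives $C=u^2F_\sigma(u)$, where
\[
F_\sigma(u)=15(1-\sigma)+(4-3\sigma)u-\Bigl(\frac{2\sigma}5-\frac{\sigma^2}8\Bigr)u^2+\frac{\sigma^2}{60}u^3-\frac{\sigma^3}{3600}u^4 .
\]
Fix $t$ and a trial value $\sigma_\ast\le1.1$. Then $u_\ast=\sqrt{60t/\sigma_\ast}$ exceeds $x^2$. So, on the locus, $\sigma-\sigma_\ast$ has the sign of $F_{\sigma_\ast}(u_\ast)$. We use three trial values.
\begin{itemize}
\item For $0<u\le18$ we have $F_{3/4}(u)\ge3.75+u(1.75-0.23u+0.0072u^2)\ge3.75-0.09u>0$. As $\sqrt{80t}<18$, the locus satisfies $\sigma>3/4$ and $u<18$.
\item We have $3600F_1(u)/u=3600-990u+60u^2-u^3$. This cubic is convex on $[0,16]$, positive at $0$ and $5$, and negative at $5.1$ and $16$. So it has a single zero $u_0\in(5,5.1)$ in $[0,16]$. Hence $\sigma\ge1$ and $u\le u_0$ if $60t\le u_0^2$, while $\sigma<1$ and $u>u_0$ otherwise.
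\item For $0<u\le5.1$ we have $F_{1.1}(u)\le-1.5+0.7u-0.18u^2<0$. Hence $\sigma<1.1$ if $60t\le u_0^2$.
\end{itemize}
Every point of the graph therefore falls under one of the cases
\[
\mbox{(I)}\quad u\le5.1,\ \ 1\le\sigma\le1.1;\qquad\qquad\mbox{(II)}\quad 5<u<18,\ \ 3/4<\sigma<1 .
\]
Moreover, $z\to0$ as $x\to0$.

\subsection*{Slope of the error curve}

Choose $\theta=\arg R$ continuously along the graph, such that $\delta=\omega-\theta\to0$ as $x\to0$. Put
\[
W=\frac{R'}{R-R'}=\frac{150-150z+45z^2-z^4}{z^3(5-5z+z^2)}=\frac{30}{z^3}+\frac3z+\frac{15-4z}{5-5z+z^2}.
\]
Along the graph, $i\,d\theta=(R'/R)\,dz$ and $d(x+i\delta)=(1-R'/R)\,dz$. So $W\,d(x+i\delta)$ is purely imaginary, that is, $\re W\,dx=\im W\,d\delta$. We shall show that
\begin{equation}\label{eq:goal}
\im W>0\qquad\mbox{and}\qquad|\re W|\le K:=\sqrt{\frac t{4-t}}\;\im W .
\end{equation}
Then $|d\delta/dx|\le\sqrt{x/(2-x)}$. Integrating from zero and comparing with \eqref{eq:slope}, we obtain $\Psi(\delta)\le x$, which is \eqref{eq:criterion}.

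A direct computation gives
\[
\re W=\frac Ed-\frac34\sigma\beta,\qquad\im W=\omega\Bigl(\frac{30(u-t^2)}{u^3}+\frac J{ud}\Bigr),
\]
where
\begin{align*}
d&=|5-5z+z^2|^2=u^2+5(3-t)u+5(t^2-5t+5), & \beta&=1-\frac u{30}-\frac{t^2}{3u},\\
E&=(5-2t)u+\tfrac{15}2(t-3)\bigl(t-\tfrac{10}3\bigr), & J&=(u-5)(u+15)+15t(5-t).
\end{align*}

\medskip\noindent\emph{Case (I).} Here $t\le u^2/54<1/2$ and $t^2/u<1/20$. It follows that
\[
\omega\ge0.99\sqrt u,\qquad 25+15u\le d\le128,\qquad 51\le E\le75+5u,\qquad 0.8\le\beta\le1 .
\]
Since $J\ge10u-75$ and $u(75-10u)\le3(25+15u)$, we have $J/(ud)\ge-3/u^2$. Hence $\im W\ge25.2\,u^{-3/2}$. As $\sqrt{t/(4-t)}\ge u/(2\sqrt{60})$, we find $K\ge1.6/\sqrt u>0.7$. On the other hand,
\[
-0.44\le\frac{51}{128}-0.825\le\re W\le\frac{15+u}{5+3u}-0.6\le\frac{12}{5+3u}\le\frac6{\sqrt{15u}}<\frac{1.6}{\sqrt u}.
\]
So \eqref{eq:goal} holds.

\medskip\noindent\emph{Case (II).} Here $u^2/80<t<u^2/60$ and $t/u\le0.26$. We first bound $K$. The polynomial
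\[
2J-td=(2-t)u^2+(20-15t+5t^2)u-150+125t-5t^2-5t^3
\]
is increasing in $u$ if $t\le2$, and concave in $u$ if $t\ge2$. At $u=5$ it equals $5t(5-t)(1+t)>0$. At $u=18$ it equals $858-469t+85t^2-5t^3$, which decreases on $[0,4]$ to the value $22$. So $J\ge td/2\ge30t^2d/u^2$, and therefore $\im W\ge30\omega/u^2$.

Using $\omega^2/u\ge1-0.065t$ and $(1-0.065t)(4-0.74t)\ge4-t$, we obtain
\[
K^2\ge\frac{15\sigma\,\omega^2/u}{u(4-t)}\ge\frac{15\sigma}{u(4-0.74t)}\ge\frac{15\sigma}{4u-0.00925u^3}\ge\frac{15\sigma}{32.1}.
\]
Thus $K\ge0.683\sqrt\sigma>0.59$.

Suppose that $t\le2$. Then $u<12.7$, so $0.4\le\beta\le5/6$. Moreover, $E>0$ and
\[
0.8\,d-E=(u-5)(0.8u+11)+t(27.5-2u-3.5t)\ge(u-5)(0.8u+7)\ge0 .
\]
Hence $-0.625\sigma\le\re W\le0.8-0.225=0.575$, and \eqref{eq:goal} holds.

Finally suppose that $t\ge2$. Then $u>10.9$ and $u\ge3.8t$, so
\[
d/u\ge15-1.2t-6.25/u\ge9.6 .
\]
We also have $(4-2t)u\le E\le2u$. Furthermore $0<\beta\le1-0.21t$, where the upper bound follows from the inequality of arithmetic and geometric means. Hence
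\[
-0.54\le-\frac{t-2}{4.8}-\frac34(1-0.21t)\le\re W\le0.21 ,
\]
and \eqref{eq:goal} holds once more. This completes the proof of Theorem \ref{thm:three}. \qed

\begin{thebibliography}{99}

\bibitem{barwell}
V.~K. Barwell.
\newblock Special stability problems for functional differential equations.
\newblock {\em BIT}, 15:130--135, 1975.

\bibitem{bz}
A.~Bellen and M.~Zennaro.
\newblock {\em Numerical Methods for Delay Differential Equations}.
\newblock Oxford University Press, 2003.

\bibitem{bc}
J.~C. Butcher and P.~Chartier.
\newblock A generalization of singly-implicit Runge--Kutta methods.
\newblock {\em Appl. Numer. Math.}, 24:343--350, 1997.

\bibitem{guglielmi}
N.~Guglielmi.
\newblock Delay dependent stability regions of $\Theta$-methods for delay differential equations.
\newblock {\em IMA J. Numer. Anal.}, 18:399--418, 1998.

\bibitem{gh1}
N.~Guglielmi and E.~Hairer.
\newblock Order stars and stability for delay differential equations.
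\newblock {\em Numer. Math.}, 83:371--383, 1999.

\bibitem{gh2}
N.~Guglielmi and E.~Hairer.
\newblock Geometric proofs of numerical stability for delay equations.
\newblock {\em IMA J. Numer. Anal.}, 21:439--450, 2001.

\bibitem{hw}
E.~Hairer and G.~Wanner.
\newblock {\em Solving Ordinary Differential Equations II}.
\newblock Springer, 2nd edition, 1996.

\bibitem{phaselag}
P.~J. van der Houwen and B.~P. Sommeijer.
\newblock Phase-lag analysis of implicit Runge--Kutta methods.
\newblock {\em SIAM J. Numer. Anal.}, 26:214--229, 1989.

\bibitem{hovel}
P.~H\"ovel and E.~Sch\"oll.
\newblock Control of unstable steady states by time-delayed feedback methods.
\newblock {\em Phys. Rev. E}, 72:046203, 2005.

\bibitem{huang}
C.~Huang.
\newblock Delay-dependent stability of high order Runge--Kutta methods.
\newblock {\em Numer. Math.}, 111:377--387, 2009.

\bibitem{maset1}
S.~Maset.
\newblock Stability of Runge--Kutta methods for linear delay differential equations.
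\newblock {\em Numer. Math.}, 87:355--371, 2000.

\bibitem{maset2}
S.~Maset.
\newblock Instability of Runge--Kutta methods when applied to linear systems of delay differential equations.
\newblock {\em Numer. Math.}, 90:555--562, 2002.

\bibitem{source}
B.~de Wolff, F.~Scarabel, S.~Verduyn Lunel, and O.~Diekmann.
\newblock Pseudospectral approximation of Hopf bifurcation for delay differential equations.
\newblock arXiv:2006.13810, 2020.

\bibitem{zennaro}
M.~Zennaro.
\newblock P-stability properties of Runge--Kutta methods for delay differential equations.
\newblock {\em Numer. Math.}, 49:305--318, 1986.

\end{thebibliography}

\end{document}
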